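\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PCF}{\mathsf{PCF}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\len}{\mathit{len}}
\newcommand{\code}{\mathit{code}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Search}{\mathit{Search}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{Arbitrarily Large Speedups\\ from Control Operators at Higher Types}
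\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No computable function bounds the cost of removing control operators from a higher-order program
while keeping its type. For every computable $f$ there is a third-order functional, definable in pure
$\PCF$, which a program with $\kw{catch}$ and $\kw{throw}$ computes with $O(n)$ calls to its argument
in the worst case, while every pure program for it makes more than $f(n)$ calls on one fixed argument.
Neither the type nor this argument depends on $f$, and a single assignment can take the place of control.
\end{abstract}

\section{Introduction}
How fast a problem can be solved is usually taken to depend little on the programming language, since
reasonable languages simulate each other with polynomial overhead. For higher-order programs this is far
from obvious. A functional argument can only be used by applying it, and what can be learnt from an
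application depends on the constructs at hand. A program with control operators can jump out of a call
once it has seen enough. A pure program has to see every call through.

Dal Lago and Pellitta~\cite{DLP13} gave a type system for the $\lambda\mu$-calculus from which time bounds
can be read, and pointed out how little is known about the influence of control on complexity. They also
considered translating control away before the analysis, and warned that the translation might be
inefficient. For a whole program with numerical inputs, continuation-passing style keeps the loss small.
However, it changes the types of higher-order components, so it cannot be applied to a component whose
arguments are supplied from outside. This leaves the following question. Suppose that a program uses
control only internally, and that some pure program of the same type has the same behaviour.
How much slower does the pure program have to be?

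In this paper, we prove that the loss can be as large as any computable function. Write $\iota$ for the type
of natural numbers, and consider the following type and term of call-by-name $\PCF$:
\[
\sigma=\iota\to(\iota\to\iota\to\iota)\to\iota\to\iota\to\iota,
\qquad\qquad
G_0=\lambda i\,k\,a\,b.\ \kw{ifz}\ i\ 0\ (k\,0\,0)\ :\ \sigma .
\]
For every computable $f$ we construct a program $M:\iota\to\sigma\to\iota$ with $\kw{catch}$ and $\kw{throw}$
that has three properties (Theorem~\ref{thm:main}):
\begin{itemize}
\item There is a pure program $P$ which no pure context can distinguish from $M$.
\item Whatever $G$ is, $M\,n\,G$ makes $O(n)$ calls to $G$ and does a polynomial amount of work of its own
  before its outcome is settled. In particular, $M\,n\,G_0$ returns in time polynomial in $n$.
\item If a pure program $Q$ returns the same result as $M$ whenever $M$ returns one, then $Q\,n\,G_0$
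  makes more than $f(n)$ calls to $G_0$, for every $n$.
\end{itemize}
The range of $f$ cannot be improved, because the running time of $P\,n\,G_0$ is itself a computable function
of $n$. The remainder of this section places the result among earlier ones and outlines the proof.

\subsection{Effects and Complexity}
The published separations between pure and effectful general-purpose languages that we know of are by a factor
logarithmic in the running time. Pippenger~\cite{Pip97} found an on-line problem which takes time $O(n)$ in Lisp
with mutation and $\Omega(n\log n)$ in pure Lisp. Lazy evaluation closes the gap for that problem~\cite{BJM97}.
The work closest to ours is by Hillerstr\"om, Lindley and Longley~\cite{HLL20,HLL24}. They showed that counting
the solutions of a predicate on $n$ bits, a third-order operation, takes time $O(2^n)$ with effect handlers and
$\Omega(n2^n)$ in pure $\PCF$. We follow them in comparing two languages at a fixed type. Their problem is a
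natural one, and their lower bound persists in the presence of state. Ours is built for the purpose, but the gap is
unbounded, and a much weaker form of control suffices: escapes carrying a number, with no resumption.

A different kind of separation is due to Longley~\cite{Lon99}: programs with effects can compute functionals
which no pure program computes. The functionals considered here \emph{are} purely definable, and a good part of
the proof goes into making them so.

\subsection{Control Operators and Definability}
Loader~\cite{Loa01} proved that observational equivalence in finitary $\PCF$ is undecidable. With $\kw{catch}$,
by contrast, the behaviours of finitary programs are described effectively by sequential algorithms~\cite{CCF94}.
This suggests that some simple behaviours have only enormous pure implementations. It does not yet give a
speedup. For that we need a single fast program which, for every $n$, agrees with a pure one on \emph{all}
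arguments, including those that have nothing to do with the encoding of a hard computation.

Our arguments, called \emph{libraries}, hide a secret bit and a finite structure. A call asks the library to apply
a rule of a fixed deductive system, and an unjustified request may cause divergence. A pure program cannot
find out which structure it is facing. We show that it must therefore spell out a complete derivation, one nested
call per step, and derivations can be made very long. A program with control can abandon its calls, and so it can
explore the hidden structure directly.

Several ideas come from Loader's proof: testing a term against a finite family of partial arguments with constant
outputs, extracting a spine of nested calls, and using undefined values to keep two groups of variables apart.
Our encoding is different and we do not use his theorem. The rules are tuple-generating dependencies, and
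derivations are chase sequences~\cite{BV84}. Two arguments of each call act as players with incomparable
information, a familiar source of undecidability~\cite{PR79,PR90}.

\section{$\PCF$ with Control}
In this section, we fix the two languages and the way their programs are compared.

\subsection{Terms and Reduction}
Types are built from $\iota$ by $\to$. The order of $\iota$ is $0$, so $\iota\to\sigma\to\iota$ has order three.
\emph{Pure terms} are those of $\PCF$~\cite{Plo77}, with a strict $\kw{let}$ at ground type:
\[
s,t::=x\mid\lambda x.t\mid s\,t\mid Y\mid u\mid\kw{succ}\ t\mid\kw{pred}\ t\mid\kw{ifz}\ s\ t\ t'
\mid\kw{let}\ x=s\ \kw{in}\ t .
\]
Here $u$ ranges over numerals, and in the last four forms all the subterms have type $\iota$. The language with
control adds $\kw{catch}\ \alpha.t$ and $\kw{throw}\ \alpha\ t$, again at type $\iota$. The former binds the name
$\alpha$. A \emph{closed} term has neither free variables nor free names.

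Reduction is in Figure~\ref{fig:red}, and takes place in evaluation contexts $E$. It is deterministic, applies to
open terms too, and is preserved by substitution. We write $t\Downarrow u$ if $t$ reduces to $u$. We write
$\Omega$ for $Y(\lambda x.x)$, and $s;t$ for a $\kw{let}$ whose variable is unused. Comparisons, table look-ups
and similar first-order computations are described in words.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.95\textwidth}
\[
E::=[\,]\mid E\,t\mid\kw{succ}\ E\mid\kw{pred}\ E\mid\kw{ifz}\ E\ t\ t'\mid\kw{let}\ x=E\ \kw{in}\ t
\mid\kw{catch}\ \alpha.E\mid\kw{throw}\ \alpha\ E
\]
\[
(\lambda x.t)\,s\to t\{s/x\}\qquad Y\,t\to t\,(Y\,t)\qquad\kw{succ}\ u\to u+1\qquad
\kw{pred}\ u\to\max(u-1,0)
\]
\[
\kw{ifz}\ 0\ t\ t'\to t\qquad\kw{ifz}\ (u+1)\ t\ t'\to t'\qquad\kw{let}\ x=u\ \kw{in}\ t\to t\{u/x\}
\]
\[
\kw{catch}\ \alpha.u\to u\qquad
\kw{catch}\ \alpha.E[\kw{throw}\ \alpha\ u]\to u\quad(\alpha\text{ not bound by }E)
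\]
\vspace{-4pt}
\end{minipage}}
\caption{Evaluation Contexts and Reduction Rules}\label{fig:red}
\end{figure}

Pure terms are interpreted in the Scott model, where $\sem\iota=\Nat_\bot$ and arrow types denote spaces of
continuous functions. A value is \emph{defined} if it is not $\bot$. We use three standard facts about pure
terms~\cite{Plo77}: reduction preserves denotations; $E[t]$ denotes $\bot$ whenever $t$ does; and, for closed
$t:\iota$, we have $t\Downarrow u$ iff $\sem t=u$ (\emph{adequacy}).

\subsection{Comparing Programs}
Two closed terms $M,P$ of type $\rho$ are \emph{purely equivalent} if, for every closed pure $C:\rho\to\iota$
and every $u$, we have $C\,M\Downarrow u$ iff $C\,P\Downarrow u$. For the lower bound a weaker relation is
enough. Given closed $M,Q:\iota\to\sigma\to\iota$, we say that $Q$ \emph{extends} $M$ if $M\,n\,G\Downarrow u$
implies $Q\,n\,G\Downarrow u$ for all numerals $n,u$ and all closed pure $G$.

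When a program is applied to $G:\sigma$, we think of this argument and its copies as marked. A \emph{call} to
$G$ begins when the evaluation reaches $E[G\,i\,k\,a\,b]$ with $G$ marked. It lasts until this subterm has become
a numeral or has been left by a $\kw{throw}$. \emph{Time} is the number of reduction steps.

\section{Rules and Libraries}
We now define the functional to be computed. It depends on a system of rules, which we describe first.

\subsection{Rules and Derivations}
Fix $d\geq2$. A \emph{system} $\Sigma$ consists of finitely many relation symbols of arity at most $d$, and of
rules with indices $r,r-1,\ldots,0$. Rule $i$ has variables $\bar\xi=\xi_1,\ldots,\xi_{p_i}$, where
$0\leq p_i\leq d+1$. Its \emph{body} $\bd_i(\bar\xi)$ is a finite set of atoms in which exactly these variables
occur. If $i\geq1$, it also has a \emph{head} $\hd_i(\bar\xi,\zeta)$, a finite set of atoms which may use one more
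variable $\zeta$. The rule is read as $\bd_i(\bar\xi)\Rightarrow\exists\zeta.\,\hd_i(\bar\xi,\zeta)$. Rule $0$ is the
\emph{goal}, and has no head.

A \emph{derivation} of length $\ell$ is a sequence of steps $(i_1,\bar e_1),\ldots,(i_\ell,\bar e_\ell)$, with
$1\leq i_s\leq r$ and $\bar e_s\in\{1,\ldots,s-1\}^{p_{i_s}}$, such that
\[
\bd_{i_s}(\bar e_s)\subseteq D_{s-1},\qquad\text{where}\quad D_0=\emptyset,\quad
D_s=D_{s-1}\cup\hd_{i_s}(\bar e_s,s).
\]
Thus step $s$ creates the element $s$. A \emph{refutation} is a derivation followed by one more step, of index
$0$, subject to the same condition on its body. The least length of a refutation is $\len(\Sigma)$. A refutation is
\emph{ordered} if each step of index $i$ is preceded by a step of index $j$ for every $i<j\leq r$.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.95\textwidth}
\[
\begin{array}{lrcl}
\text{start} & \emptyset &\Rightarrow& \kw{Is}_0(\zeta),\ \kw{St}_{q_0}(\zeta,\ldots,\zeta)\\[2pt]
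\text{increment} & \kw{St}_q(\bar\xi) &\Rightarrow& \kw{Nx}_j(\xi_j,\zeta),\ \kw{St}_{q'}(\bar\xi[j:=\zeta])\\[2pt]
\text{decrement} & \kw{St}_q(\bar\xi),\ \kw{Nx}_j(\xi',\xi_j) &\Rightarrow& \kw{St}_{q'}(\bar\xi[j:=\xi'])\\[2pt]
\text{zero} & \kw{St}_q(\bar\xi),\ \kw{Is}_0(\xi_j) &\Rightarrow& \kw{St}_{q''}(\bar\xi)\\[6pt]
\text{count }(0\leq h\leq n) & \kw{Is}_h(\xi),\ \kw{Nx}_1(\xi,\xi') &\Rightarrow& \kw{Is}_{h+1}(\xi')\\[2pt]
\text{goal} & \kw{Is}_{n+1}(\xi)
\end{array}
\]
\vspace{-4pt}
\end{minipage}}
\caption{Rules for a Counter Machine ($\bar\xi[j:=\zeta]$ replaces the $j$-th entry of $\xi_1,\ldots,\xi_d$ by $\zeta$)}
\label{fig:machine}
\end{figure}

\begin{lemma}[Long Refutations]\label{lem:long}
For every computable $f:\Nat\to\Nat$ there are $d$ and systems $\Sigma_0,\Sigma_1,\ldots$ such that $\Sigma_n$
has $n+O(1)$ rules and relation symbols, can be written down in time polynomial in $n$, has an ordered refutation,
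and satisfies $\len(\Sigma_n)>f(n)$.
\end{lemma}
\begin{proof}
Consider deterministic counter machines in which each state $q$ carries one instruction: either ``increment counter
$j$ and go to $q'$'', or ``if counter $j$ is zero go to $q''$, otherwise decrement it and go to $q'$''. These
machines compute all computable functions~\cite{Min67}. So there is one, with $d\geq2$ counters, which behaves as
follows when started in state $q_0$ with all counters at zero. It runs forever, it never decrements counter $1$,
and for every $n$ it brings this counter to $n+1$, but only after more than $f(n)$ steps.

The \emph{machine rules} are the start rule of Figure~\ref{fig:machine} and the increment, decrement and zero
rules of all the instructions. The run is mirrored by an infinite sequence of steps: the start rule, then one step
per instruction executed. In it, a value $h$ of counter $j$ is represented by the end of a $\kw{Nx}_j$-path of
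length $h$ from the element $1$. Discard the machine rules which this sequence never uses. The remaining ones form a
finite set that does not depend on $n$. Give them the indices $r,r-1,\ldots,n+2$ in order of first use. Give the
$h$-th count rule the index $n+1-h$, and the goal the index $0$. This is $\Sigma_n$.

To get an ordered refutation, follow the run until all the remaining machine rules have been used and counter $1$
has reached $n+1$. Then apply the count rules along its path, and finally the goal.

Now take any derivation. Give the value $0$ to the elements created by the start rule. Give an element created by an
increment rule the value of the element substituted for $\xi_j$, plus one. No other elements occur in atoms. By
induction on $\ell$, the atoms of $D_\ell$ satisfy the following:
\begin{itemize}
\item if $\kw{Is}_h(e)$, then $e$ has value $h$;
\item if $\kw{St}_q(\bar e)$, then within $\ell$ steps the machine reaches state $q$ with the values of $\bar e$
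  in its counters;
\item if $\kw{Nx}_j(e,e')$, then the value of $e'$ is that of $e$ plus one, and counter $j$ reaches it within $\ell$ steps.
\end{itemize}
An atom $\kw{Is}_{n+1}(e')$ can only be obtained using some $\kw{Nx}_1(e,e')$, and $e'$ has value $n+1$. Hence it
belongs to $D_\ell$ only if $\ell>f(n)$.
\end{proof}

From here until Section~\ref{sec:speedup}, we fix a system $\Sigma$ and an ordered refutation $\pi$ of it.

\subsection{Worlds}
Let $\Delta=\{0,\ldots,d\}$, and note that $|\Delta|\geq3$. There are two \emph{sides}, $\sL$ and $\sR$. In a call
$G\,i\,(\lambda x\,y.t)\,a\,b$, the terms $x$ and $a$ belong to side $\sL$, and $y$ and $b$ belong to side $\sR$.

A \emph{mode} is a set $m\subseteq\{\sL,\sR\}$, the sides that a library uses. The set $C_m\subseteq\Nat_\bot^2$ of
\emph{colours} of mode $m$ consists of the pairs whose components are in $\Delta$ on the sides in $m$, and are $\bot$
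on the other sides. In particular $C_\emptyset=\{(\bot,\bot)\}$. The \emph{$m$-projection} of a pair replaces its
components outside $m$ by $\bot$. Let $\code:\Delta^p\to\Nat$ read a tuple as a number in base $d+1$. For
$\bar c\in C_m^p$, the pair $\enc{\bar c}\in\Nat_\bot^2$ has, on each side in $m$, the code of the components of
$\bar c$ on that side. On the other sides it has $\bot$.

An \emph{instance} of mode $m$ is a pair $(i,\bar c)$ with $0\leq i\leq r$ and $\bar c\in C_m^{p_i}$. Each mode has a
finite set of \emph{facts}. An instance requires the facts $\pre(i,\bar c)$ and, if $i\geq1$, produces the facts
$\post(i,\bar c,c)$ when the new element receives the colour $c$:
\[
\begin{array}{c|c|c|c}
\text{mode} & \text{facts} & \pre(i,\bar c) & \post(i,\bar c,c)\\ \hline
\emptyset & 1,\ldots,r & \{i+1,\ldots,r\} & \{i\}\\
\{\sL\}\text{ or }\{\sR\} & \text{atoms over }C_m & \bd_i(\bar c) & \hd_i(\bar c,c)\\
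\{\sL,\sR\} & \text{elements of }C_m & \{c_1,\ldots,c_{p_i}\} & \{c\}
\end{array}
\]
Let $W$ be a set of facts. The instance $(i,\bar c)$ is \emph{enabled} in $W$ if $\pre(i,\bar c)\subseteq W$. Its set
of \emph{witnesses} in $W$ is
\[
\wit_W(i,\bar c)=\{c\in C_m\mid\post(i,\bar c,c)\subseteq W\}\quad\text{if }i\geq1,\qquad\qquad
\wit_W(0,\bar c)=\emptyset .
\]

A \emph{world} is a triple $\omega=(m,W,v)$, where $W$ is any set of facts of mode $m$, and $v\in\{0,1\}$ is the
\emph{secret}. Its \emph{library} $\Phi_\omega\in\sem\sigma$ is defined by
\[
\Phi_\omega(i,k,a,b)=
\begin{cases}
v & \text{if some $(i,\bar c)$ enabled in $W$ has $\enc{\bar c}\sqsubseteq(a,b)$ and $k(c)=v$ for all $c\in\wit_W(i,\bar c)$,}\\
\bot & \text{otherwise.}
\end{cases}
\]
Each $\Phi_\omega$ is the denotation of a closed pure term. The term evaluates $i$ and those of $a,b$ whose side is
in $m$, consults a finite table, and then runs $k$ on each witness, with $\Omega$ for $\bot$. Informally, the secret
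is given away only by an enabled instance without witnesses, such as an instance of the goal.

For $Z\subseteq C_m$, let $\chi_Z^v(x,y)$ be $v$ if the $m$-projection of $(x,y)$ is in $Z$, and $\bot$ otherwise.
This is the least monotone function with value $v$ on $Z$. Consequently, for every $\Phi\in\sem\sigma$,
\begin{equation}\label{eq:above}
\Phi\sqsupseteq\Phi_{(m,W,v)}\quad\iff\quad
\Phi\bigl(i,\chi^v_{\wit_W(i,\bar c)},\enc{\bar c}\bigr)=v\ \text{ for all $(i,\bar c)$ enabled in $W$}.
\end{equation}
The functional to be computed recovers the secret:
\[
F_\Sigma(\Phi)=
\begin{cases}
v & \text{if $\Phi\sqsupseteq\Phi_{(m,W,v)}$ for some $m$ and $W$,}\\
\bot & \text{if $\Phi$ is above no $\Phi_\omega$.}
\end{cases}
\]
That $v$ is unique will follow from Lemma~\ref{lem:run}.

\subsection{Colourings and Shadows}
Three combinatorial properties of worlds will be needed. A \emph{colouring} in $(m,W)$ of a derivation of length
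$\ell$ is a map $\gamma:\{1,\ldots,\ell\}\to C_m$ such that $\gamma(s)\in\wit_W(i_s,\gamma(\bar e_s))$ for all $s$.

\begin{lemma}[Enabling]\label{lem:enabling}
If $\gamma$ is a colouring in $(m,W)$ of the first $s-1$ steps of $\pi$, then $(i_s,\gamma(\bar e_s))$ is enabled in $W$.
\end{lemma}
\begin{proof}
If $m=\emptyset$, then $W$ contains $i_1,\ldots,i_{s-1}$, and these include all the indices above $i_s$ because
$\pi$ is ordered. If $m$ has one side, then $\gamma(D_{s-1})\subseteq W$, and $\bd_{i_s}(\bar e_s)\subseteq D_{s-1}$.
If $m$ has both sides, then $W$ contains all the values of $\gamma$.
\end{proof}

A \emph{dead end} of $W$ is an instance which is enabled in $W$ and has no witness in $W$.

\begin{lemma}[Dead Ends]\label{lem:dead}
Every set $W$ of facts, in any mode, has a dead end. If $j$ is the greatest index of a dead end, then every $i$ with
$j\leq i\leq r$ is the index of an instance enabled in $W$.
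\end{lemma}
\begin{proof}
Colour the steps of $\pi$ one after the other, for as long as a witness can be found. This stops at some step $s$,
at the latest at the goal. By Lemma~\ref{lem:enabling}, the instances met at steps $1,\ldots,s$ are enabled. The last
of them is a dead end, so $i_s\leq j$. As $\pi$ is ordered, their indices include every $i\geq i_s$.
\end{proof}

The next lemma describes how a world looks to a program which has discovered only some of its sides.

\begin{lemma}[Shadows]\label{lem:shadow}
Let $m\subseteq m^*$, and let $W^*$ be a set of facts of mode $m^*$. There is a set $W$ of facts of mode $m$, the
\emph{shadow} of $W^*$, with the following property. Every $(i,\bar c)$ enabled in $W$ has a \emph{lift}, that is,
an instance $(i,\bar c^*)$ enabled in $W^*$ such that $\bar c$ is the $m$-projection of $\bar c^*$ and the
$m$-projection maps $\wit_{W^*}(i,\bar c^*)$ into $\wit_W(i,\bar c)$.
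\end{lemma}
\begin{proof}
There are three cases.
\begin{itemize}
\item If $m=m^*$, take $W=W^*$.
\item If $m=\emptyset\neq m^*$, let $j$ be the greatest index of a dead end of $W^*$, and take
  $W=\{j+1,\ldots,r\}$. The instances enabled in $W$ are those of index $i\geq j$. Lift the one of index $j$ to a dead
  end. Lift one of index $i>j$ to any enabled instance of that index, which exists by Lemma~\ref{lem:dead}. In this
  case the only colour of mode $\emptyset$ is a witness in $W$.
\item If $m$ has one side and $m^*$ has both, let $U$ be the $m$-projection of $W^*$, and let $W$ consist of all the
  atoms over $U$. If $(i,\bar c)$ is enabled in $W$, all the entries of $\bar c$ are in $U$, because every variable
  of a rule occurs in its body. Lift each entry to an element of $W^*$. A witness of the lift lies in $W^*$, so its
  projection $c$ lies in $U$, and $\hd_i(\bar c,c)\subseteq W$.\qedhere
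\end{itemize}
\end{proof}
Shadows and lifts can be found by inspecting the instances and the facts. The refutation $\pi$ serves only to prove
that they exist.

\section{Pure Programs}
In this section we show that $F_\Sigma$ has a pure implementation, and that every pure implementation has to carry out
a refutation. The variable $\varphi:\sigma$ stands for the library.

\subsection{Definability}
Let $\pi$ be $(i_1,\bar e_1),\ldots,(i_\ell,\bar e_\ell)$, so that $i_\ell=0$. Take pure terms $g_\sL,g_\sR:\iota$ and
$h:\iota\to\iota$, and fresh variables $x_s,y_s$. Define $\Run[g_\sL,g_\sR,h]$ to be $t_1$, where
\[
t_{\ell+1}=\Omega,\qquad
t_s=h\Bigl(\varphi\ i_s\ (\lambda x_s\,y_s.\,t_{s+1})\ \bigl(g_\sL;\code(x_{\bar e_s})\bigr)\
\bigl(g_\sR;\code(y_{\bar e_s})\bigr)\Bigr).
\]
Here $\code(x_{\bar e})$ is a term which evaluates the variables $x_e$, for $e$ in $\bar e$, and computes their code.

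\begin{lemma}[Running a Refutation]\label{lem:run}
Let $\varphi$ denote $\Phi\sqsupseteq\Phi_{(m,W,v)}$. If $h(v)=v$, and $g_\sX$ is defined for each $\sX\in m$, then
$\Run[g_\sL,g_\sR,h]$ denotes $v$.
\end{lemma}
\begin{proof}
We show, by downward induction on $s\leq\ell$, that $t_s$ denotes $v$ whenever the pairs $(x_e,y_e)$ for $e<s$ are given
by a colouring $\gamma$ of the first $s-1$ steps. The instance $(i_s,\gamma(\bar e_s))$ is enabled by
Lemma~\ref{lem:enabling}, and the last two arguments of $\varphi$ are above $\enc{\gamma(\bar e_s)}$. If $s=\ell$ there
are no witnesses. If $s<\ell$, each witness extends $\gamma$ to a colouring of $s$ steps, under which $t_{s+1}$ denotes
$v$. In both cases the call denotes $v$.
\end{proof}

The term $\Run[0,0,\lambda x.x]$ thus finds the secret. It may also converge on arguments which are above no
$\Phi_\omega$, in a way that depends on the details of $\pi$ and that a fast program could not be expected to reproduce.
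We must make it diverge on those. It is not safe to do so by reading colours at top level, since a colour may be $\bot$
on either side. We therefore place the tests \emph{inside} the last two arguments of the calls. A test which reads a side
is then run only if the library itself asks for that side.

The tests have free variables $\varphi$ and $v$. Let $\ok(t)$ evaluate $t$, return $v$ if the result is $v$, and diverge
otherwise. A conjunction $\bigwedge$ evaluates its members in turn and then returns $v$. For $m\neq\emptyset$, a set $S$ of
facts of mode $m$, and $\mu:\iota\to\iota$, put
\[
T_m(S,\mu)=\bigwedge_{(i,\bar c)\text{ enabled in }S}\ok(\varphi\ i\ k\ a\ b),
\qquad\qquad T_m=T_m(\emptyset,\lambda x.\Omega).
\]
The term $k\,x\,y$ evaluates those of $x,y$ whose side is in $m$. It diverges if they do not form a colour $c\in C_m$, or
if $i=0$. Otherwise it returns $v$ if $\post(i,\bar c,c)\subseteq S$, and continues as
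$T_m(S\cup\post(i,\bar c,c),\mu')$ if not. The recursion is well founded because $S$ grows. The terms $a$, $b$ and $\mu'$
depend on the mode, whose braces we omit in subscripts:
\begin{itemize}
\item In $T_{\sL\sR}$, we take $(a,b)=\enc{\bar c}$ and $\mu'=\mu$.
\item In $T_\sL$, we identify colours with elements of $\Delta$, and take
\[
a=\code(\bar c),\qquad b=\bigl(T_{\sL\sR};\code(\mu\,c_1,\ldots,\mu\,c_{p_i})\bigr),\qquad\mu'=\mu[c\mapsto y].
\]
So $\mu$ remembers, without evaluating it, a right partner for each left colour in $S$.
\item $T_\sR$ is symmetric.
\end{itemize}

\begin{lemma}[Tests]\label{lem:tests}
Let $\varphi$ denote $\Phi$, let $v\in\{0,1\}$, and let $m\neq\emptyset$. Then $T_m$ is defined iff
$\Phi\sqsupseteq\Phi_{(m^*,W,v)}$ for some $m^*\supseteq m$ and some $W$.
\end{lemma}
\begin{proof}
Suppose $T_m$ is defined. Assume first that $m=\{\sL,\sR\}$ or that $T_{\sL\sR}$ is undefined. Then $(a,b)$ always denotes
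$\enc{\bar c}$. Choose a maximal $S$ such that $T_m(S,\mu)$ is defined for some $\mu$. All its recursive calls denote $\bot$,
so each $k$ denotes $\chi^v_{\wit_S(i,\bar c)}$. By~\eqref{eq:above}, $\Phi\sqsupseteq\Phi_{(m,S,v)}$. In the remaining case
$T_{\sL\sR}$ is defined, and what we have just proved gives a world of mode $\{\sL,\sR\}$.

Conversely, let $\Phi\sqsupseteq\Phi_{(m^*,W,v)}$. We argue by downward induction on $S$ in each of two cases.
\begin{itemize}
\item Let $m^*=m$. We show that $T_m(S,\mu)$ denotes $v$ for all $S\subseteq W$ and all $\mu$. An instance enabled in $S$ is
  enabled in $W$, and $(a,b)\sqsupseteq\enc{\bar c}$. If $c$ is a witness in $W$, then $S\cup\post(i,\bar c,c)\subseteq W$,
  so $k(c)=v$, either directly or by induction. Hence every call denotes $v$.
\item Let $m^*=\{\sL,\sR\}$ and, by symmetry, $m=\{\sL\}$. By the previous case, $T_{\sL\sR}$ is defined. We show that
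  $T_\sL(S,\mu)$ denotes $v$ whenever $(c,\mu\,c)\in W$ for every $c$ occurring in $S$. If $(i,\bar c)$ is enabled in $S$,
  all the $c_q$ occur in $S$. So $(a,b)=\enc{\bar c^*}$, where $c^*_q=(c_q,\mu\,c_q)$, and $(i,\bar c^*)$ is enabled in $W$.
  A witness $(x,y)$ of this instance belongs to $W$. Hence $S\cup\post(i,\bar c,x)$ and $\mu[x\mapsto y]$ satisfy the
  hypothesis again, and $k(x,y)=v$. Every call denotes $v$.\qedhere
\end{itemize}
\end{proof}

The pure program goes through $\pi$ twice, first to obtain a candidate for the secret and then to test it:
\[
P_\Sigma=\lambda\varphi.\ \kw{let}\ v=\Run[0,0,\lambda x.x]\ \kw{in}\
\kw{ifz}\ (\kw{pred}\ v)\ \Run[T_\sL,T_\sR,\ok]\ \Omega .
\]

\begin{proposition}[Definability]\label{prop:def}
$\sem{P_\Sigma}=F_\Sigma$.
\end{proposition}
\begin{proof}
Let $\Phi\sqsupseteq\Phi_{(m,W,v)}$. The first run gives $v$ by Lemma~\ref{lem:run}. By Lemma~\ref{lem:tests}, $T_\sX$ is
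defined for each $\sX\in m$, so the second run gives $v$ as well.

Conversely, let $\sem{P_\Sigma}(\Phi)=v$. Then $v\in\{0,1\}$ and both runs give $v$. If $T_\sL$ or $T_\sR$ is defined,
Lemma~\ref{lem:tests} shows that $F_\Sigma(\Phi)=v$. Otherwise, in the second run, the last two arguments of each call
along $\pi$ denote $\bot$. Each $t_s$ then denotes $v$ or $\bot$, independently of the $x_e$ and $y_e$. Let $s$ be least such that
$t_{s+1}$ denotes $\bot$, and put $j=i_s$. Since $t_s$ denotes $v$, we have $\Phi(j,\chi^v_\emptyset,\bot,\bot)=v$. Every
$i>j$ is the index of a step $s'<s$, and both $t_{s'}$ and $t_{s'+1}$ denote $v$. So
$\Phi(i,\chi^v_{C_\emptyset},\bot,\bot)=v$. By~\eqref{eq:above}, $\Phi$ is above the library of the world
$(\emptyset,\{j+1,\ldots,r\},v)$.
\end{proof}

\subsection{The Lower Bound}
A pure program may compute the last two arguments of a call in any way it likes. We will see that each of them can depend
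only on the colours of its own side, and that the two must nevertheless be consistent. By the following lemma, both can do
no more than copy the colours of fixed elements. The proof is the classical argument with partitions into three blocks
(cf.~\cite{GH70}).

\begin{lemma}[Dictatorship]\label{lem:dict}
Let $\eta,\eta':\Delta^\ell\to\Delta$. Suppose that for all $\nu,\nu'\in\Delta^\ell$ there is $e\in\{1,\ldots,\ell\}$ with
$\eta(\nu)=\nu(e)$ and $\eta'(\nu')=\nu'(e)$. Then there is a single $e$ such that $\eta(\nu)=\eta'(\nu)=\nu(e)$ for all $\nu$.
\end{lemma}
\begin{proof}
Taking $\nu'=\nu$ gives $\eta=\eta'$. Put $U_\nu=\{e\mid\nu(e)=\eta(\nu)\}$. The hypothesis says that any two of these sets
intersect. Let $U$ be one of least size. If $|U|\geq2$, split $U$ into two nonempty parts, and let $\nu$ be $1$ on the first,
$2$ on the second, and $0$ elsewhere. Since $U_\nu$ meets $U$, it is one of the two parts, contrary to minimality. So
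$U=\{e\}$, and $e$ belongs to every $U_\nu$.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $Q:\sigma\to\iota$ be a closed pure term such that $\sem Q(\Phi_\omega)$ is the secret of $\omega$, for every world
$\omega$. Then $Q\,G_0$ converges, and makes at least $\len(\Sigma)$ calls to $G_0$.
\end{theorem}
\begin{proof}
Let $\delta$ be any derivation, of length $\ell$. A \emph{scene} for $\delta$ is a world together with a colouring of $\delta$
in it, where the world either has secret $0$ or is $(\emptyset,\{1,\ldots,r\},1)$. The two worlds
$(\emptyset,\{1,\ldots,r\},v)$ always give scenes, in which every colour is $(\bot,\bot)$. We call these scenes \emph{blind}.

Let $t:\iota$ be a pure term with free variables among $\varphi,x_1,y_1,\ldots,x_\ell,y_\ell$. Its value in the scene
$(\omega,\gamma)$ is its denotation when $\varphi$ is $\Phi_\omega$ and $(x_e,y_e)$ is $\gamma(e)$. Say that $t$ is
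\emph{informative} for $\delta$ if its value is defined in all scenes, and is not the same in all of them. Let $\theta$
substitute $G_0$ for $\varphi$ and $0$ for all the variables $x_e,y_e$. This is above the blind scene with secret $0$, because
$\sem{G_0}\sqsupseteq\Phi_{(\emptyset,\{1,\ldots,r\},0)}$. So $t\theta$ converges whenever $t$ is informative.

We prove, by induction on the length of the evaluation of $t\theta$, that
\begin{center}
if $t$ is informative for a derivation of length $\ell$, then $t\theta$ makes at least $\len(\Sigma)-\ell$ calls.
\end{center}
The theorem follows, since $Q\,\varphi$ is informative for the empty derivation.

\smallskip\noindent\emph{The first call.}
The evaluation of $t$ is finite, because that of $t\theta$ is. It does not end in a numeral, since $t$ is not constant. It does
not end in $E[x_e]$ or $E[y_e]$, since $t$ is defined in the blind scenes. So it ends in $E[\varphi\,i\,k\,a\,b]$, and
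$\varphi\,i\,k\,a\,b$ is defined in every scene. In particular, so is $i$. The evaluation of $t\theta$ now makes a call to $G_0$,
which starts by evaluating $i\theta$. If $i$ is informative, the induction hypothesis applied to $i$ finishes the proof. Assume
then that $i$ has the same value $j$ in every scene, and put $p=p_j$. In each scene, by the definition of $\Phi_\omega$, there is
a unique enabled instance $(j,\bar c)$ with $\enc{\bar c}\sqsubseteq(a,b)$, and $k$ maps its witnesses to the secret. Call it
the \emph{chosen} instance.

\smallskip\noindent\emph{Each side sees only itself.}
For $\nu\in\Delta^\ell$, consider the scene of mode $\{\sL\}$ and secret $0$ in which $W$ contains all the atoms and
$\gamma(e)=(\nu(e),\bot)$. Let $\eta_1(\nu),\ldots,\eta_p(\nu)$ be the left components of its chosen instance. Take any other
scene with secret $0$, whose mode contains $\sL$, and whose colouring $\gamma'$ has left components $\nu$. Both scenes are below
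the environment in which $\varphi$ is constantly $0$ and $(x_e,y_e)$ is $\gamma'(e)$. As $a$ is defined in both, monotonicity
forces it to have the same value in both. So the chosen instance of the second scene also has left components
$\eta_1(\nu),\ldots,\eta_p(\nu)$. Symmetrically, there are functions $\eta'_1,\ldots,\eta'_p$ which give the right components.

\smallskip\noindent\emph{Both sides copy the same elements.}
Given $\nu,\nu'\in\Delta^\ell$, consider the scene of mode $\{\sL,\sR\}$ and secret $0$ in which $\gamma(e)=(\nu(e),\nu'(e))$ and
$W$ is the image of $\gamma$. Its chosen instance is enabled, so $(\eta_q(\nu),\eta'_q(\nu'))\in W$ for each $q\leq p$.
Lemma~\ref{lem:dict} gives an element $e_q$ such that $\eta_q$ and $\eta'_q$ are both the projection on $e_q$. Put
$\bar e=e_1,\ldots,e_p$. In every scene $(\omega,\gamma)$, the chosen instance is then $(j,\gamma(\bar e))$. (In mode $\emptyset$
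this is trivial, as there is only one colour.)

\smallskip\noindent\emph{The step is legal.}
We claim that $\bd_j(\bar e)\subseteq D_\ell$. Let $A$ be an atom of $\bd_j(\bar e)$. At most $d$ elements occur in it. Let $\nu$
give them distinct nonzero values, and give $0$ to all other elements. Put $\gamma(e)=(\nu(e),\bot)$ and $W=\gamma(D_\ell)$. With
mode $\{\sL\}$ and secret $0$, this is a scene. Its chosen instance is enabled, so $\gamma(A)\in\gamma(D_\ell)$. The only atom
which $\gamma$ maps to $\gamma(A)$ is $A$. Hence $A\in D_\ell$.

\smallskip\noindent\emph{The next call.}
If $j=0$, then $\delta$ followed by $(0,\bar e)$ is a refutation. So $\len(\Sigma)-\ell\leq1$, and one call has been made. If
$j\geq1$, then $\delta$ followed by $(j,\bar e)$ is a derivation $\delta'$. A scene for $\delta'$ consists of a scene for $\delta$
and a witness of its chosen instance. So the value of $t'=k\,x_{\ell+1}\,y_{\ell+1}$ in each scene for $\delta'$ is the secret, and
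$t'$ is informative for $\delta'$. Now $i\theta\Downarrow j$, by monotonicity and adequacy, so $G_0$ goes on to evaluate
$(k\theta)\,0\,0$, which is $t'\theta$. By induction, this makes at least $\len(\Sigma)-\ell-1$ further calls.
\end{proof}

The calls found in this proof are nested inside each other. The proof also places no limit on the first-order computations of $Q$.
It is unchanged if $Q$ may use strict primitives for arbitrary numerical functions, computable or not.

\section{A Program with Control}
We next compute $F_\Sigma$ without going through a refutation. The program collects facts about the hidden world, and leaves a call
as soon as it has learnt something from it.

\subsection{Probes}
A probe is an application of the $\kw{catch}$ operator of~\cite{CCF94}, which tells what a function asks for first. Fix a mode $m$, an
instance $(i,\bar c)$, a set $Z\subseteq C_m$ and a bit $v$. Take ground variables $z_\sX$, for $\sX\notin m$, and $z_c$, for $c\in C_m$.
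Given a closed $G:\sigma$, form the term $t=G\,i\,k\,a\,b$ as follows:
\begin{itemize}
\item $a$ is the left component of $\enc{\bar c}$ if $\sL\in m$, and is $z_\sL$ otherwise. Similarly for $b$.
\item $k\,x\,y$ evaluates those of $x,y$ whose side is in $m$, and diverges unless they form a colour $c\in C_m$. It then returns $v$ if
  $c\in Z$, and continues as $z_c$ otherwise.
\end{itemize}
Assign distinct numerals $u_z\geq2$ to these variables. The \emph{probe} is the closed term
\[
\kw{catch}\ \alpha.\ \kw{let}\ w=t\{\kw{throw}\ \alpha\ u_z/z\}_z\ \kw{in}\ \kw{ifz}\ (\kw{pred}\ w)\ w\ \Omega .
\]
We say that it \emph{returns} a bit if it evaluates to that bit, and that it \emph{reports} $z$ if it evaluates to $u_z$.

To deal with arbitrary pure contexts later, we allow $G$ to use control too. Say that $G$ \emph{realises} $\Phi\in\sem\sigma$ if, for all closed
pure $i,k,a,b$ and all $u$, we have $G\,i\,k\,a\,b\Downarrow u$ iff $\Phi(\sem i,\sem k,\sem a,\sem b)=u$. By adequacy, a pure $G$ realises
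$\sem G$. A \emph{valuation} gives each variable $z$ a value in $\Nat_\bot$. The \emph{value} of the probe under a valuation is
$\Phi(i,\sem k,\sem a,\sem b)$.

\begin{lemma}[Probing]\label{lem:probe}
Let $G$ realise $\Phi$.
\begin{enumerate}
\item If a probe returns $v'$, then it has value $v'$ under every valuation.
\item If a probe has value $v'\in\{0,1\}$ under some valuation, then it either returns $v'$ or reports a variable on which this valuation is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
A valuation is represented by substituting numerals and $\Omega$ for the variables of $t$. Since $G$ realises $\Phi$, the value of the probe is
the outcome of the resulting term. Now evaluate $t$ with its variables left free. If this reaches a numeral $u$, the value is always $u$, and the
probe returns $u$ if $u\leq1$ and diverges otherwise. If it reaches $E[z]$, the probe reports $z$, and the value is $\bot$ under every valuation
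which is undefined on $z$. If it goes on forever, the probe diverges and the value is always $\bot$. Both claims hold in each case.
\end{proof}

\subsection{Searching for a World}
The procedure $\Search(m)$ is in Figure~\ref{fig:search}, and we put $M_\Sigma=\lambda\varphi.\,\Search(\emptyset)$, with $\varphi$ in the
place of $G$ in the probes. The first phase finds a candidate for the secret. The second completes $S$ to a set of facts for which
\eqref{eq:above} holds.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.95\textwidth}
\smallskip
Start with $S=\emptyset$ and with no instance marked.

\medskip\noindent
\textbf{Phase 1.} While some instance $(i,\bar c)$ enabled in $S$ has not been probed in this phase, probe it with $Z=\emptyset$.
If the probe returns a bit, call this bit $v$ and go to Phase~2. If no such instance is left, diverge.

\medskip\noindent
\textbf{Phase 2.} While some instance $(i,\bar c)$ enabled in $S$ is unmarked, probe it with $Z=\wit_S(i,\bar c)$ and $v$.
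If the probe returns $v$, mark the instance. If it returns $1-v$, diverge. If no such instance is left, output $v$.
The world $(m,S,v)$ is then the \emph{certificate} of the run.

\medskip\noindent
\textbf{Reports, in either phase.} On a report of $z_\sX$, start afresh with $\Search(m\cup\{\sX\})$.
On a report of $z_c$, diverge if $i=0$. Otherwise add $\post(i,\bar c,c)$ to $S$ and continue the current phase.
\smallskip
\end{minipage}}
\caption{The Procedure $\Search(m)$}\label{fig:search}
\end{figure}

\begin{lemma}[Counting]\label{lem:count}
Suppose that every mode has at most $I$ instances and at most $J$ facts. Then $M_\Sigma\,G$ makes at most $3(2I+J+1)$ probes, whatever $G$ is.
\end{lemma}
\begin{proof}
The mode grows at each restart, so at most three modes are visited. Phase~1 probes each instance at most once. In Phase~2, a reported colour is not in
$Z=\wit_S(i,\bar c)$. So each probe of this phase, except possibly the last, marks an instance or enlarges $S$.
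\end{proof}

\begin{lemma}[Safety]\label{lem:safe}
Let $G$ realise $\Phi\sqsupseteq\Phi_{\omega^*}$, where $\omega^*=(m^*,W^*,v^*)$. Then $M_\Sigma\,G\Downarrow v^*$. Moreover, each probe of the run has
value $v^*$ under a valuation which can be computed from $\omega^*$ and from the mode and the instance of the probe.
\end{lemma}
\begin{proof}
We maintain the following invariant: the current mode $m$ is included in $m^*$, the set $S$ is included in the shadow $W$ of $W^*$ in mode $m$, and
$v=v^*$ during Phase~2. It holds at the start.

Consider a probe of $(i,\bar c)$. This instance is enabled in $W$, so by Lemma~\ref{lem:shadow} it has a lift $(i,\bar c^*)$. Take the valuation
\[
z_\sX\mapsto\text{the component of $\enc{\bar c^*}$ on side $\sX$},\qquad\qquad
z_c\mapsto\begin{cases}v^*&\text{if }c\in\wit_W(i,\bar c),\\ \bot&\text{otherwise.}\end{cases}
\]
Under it, $(a,b)=\enc{\bar c^*}$. A witness of the lift projects to a colour in $\wit_W(i,\bar c)$, so $k$ maps it to $v^*$, whether or not that colour is
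in $Z$. The probe therefore has value $v^*$. By Lemma~\ref{lem:probe}, one of three things happens:
\begin{itemize}
\item the probe returns $v^*$;
\item it reports $z_\sX$ with $\sX\in m^*$;
\item it reports $z_c$ with $c\in\wit_W(i,\bar c)$, so that $i\geq1$ and $\post(i,\bar c,c)\subseteq W$.
\end{itemize}
Each of these preserves the invariant, and none makes the procedure diverge. Phase~1 cannot run out of instances either: every instance enabled in $S$
would then have a witness in $S$, contrary to Lemma~\ref{lem:dead}. By Lemma~\ref{lem:count}, the run ends, and its output is $v^*$.
\end{proof}

\begin{proposition}[Correctness]\label{prop:correct}
If $G$ realises $\Phi$, then $M_\Sigma\,G\Downarrow v$ iff $F_\Sigma(\Phi)=v$. In this case $\Phi\sqsupseteq\Phi_\omega$, where $\omega$ is the certificate of the run.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:safe}. For the other, let $\omega=(m,S,v)$ be the certificate. Every $(i,\bar c)$ enabled in $S$ has been marked by a probe which
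returned $v$. Since $S$ only grows, this probe had $Z\subseteq\wit_S(i,\bar c)$. Lemma~\ref{lem:probe}, for the valuation which is $\bot$ everywhere, gives
$\Phi(i,\chi^v_Z,\enc{\bar c})=v$. By monotonicity and~\eqref{eq:above}, $\Phi\sqsupseteq\Phi_\omega$.
\end{proof}

\subsection{The Speedup Theorem}\label{sec:speedup}
A pure context may apply a program to arguments which contain that same program. The following lemma takes care of this. Define a relation between elements of the
Scott model and closed terms, possibly with control. At type $\iota$, put $o\sim t$ if, for all $u$, we have $o=u$ iff $t\Downarrow u$. At arrow types, put $F\sim t$
if $o\sim s$ implies $F(o)\sim t\,s$.

\begin{lemma}[Pure Contexts]\label{lem:contexts}
$\sem t\sim t$ for every closed pure $t$. Consequently, if $\Phi\sim G$ at type $\sigma$, then $G$ realises $\Phi$.
\end{lemma}
\begin{proof}
For terms which use $Y$ only inside $\Omega$, this is the fundamental lemma of logical relations. Indeed, $\sim$ is closed under head expansion, $\bot\sim\Omega$ at every
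type, and the ground constructs preserve $\sim$, because a closed ground term either diverges or reduces to a numeral. In general, let $t^{(j)}$ be $t$ with each $Y$
replaced by $\lambda g.\,g^j\,\Omega$. Then $\sem t=\bigsqcup_j\sem{t^{(j)}}$. Also, $t\,\bar s\Downarrow u$ iff $t^{(j)}\,\bar s\Downarrow u$ for some $j$, since a terminating
evaluation unfolds $Y$ finitely often and never evaluates $\Omega$. So $\sem t\sim t$. The second claim follows by applying $G$ to pure terms.
\end{proof}

\begin{theorem}[Speedup]\label{thm:main}
For every computable $f:\Nat\to\Nat$ there is a closed term $M:\iota\to\sigma\to\iota$ of $\PCF$ with $\kw{catch}$ and $\kw{throw}$ such that:
\begin{enumerate}
\item $M$ is purely equivalent to a closed pure term $P$.
\item For every $n$ and every closed $G$, the evaluation of $M\,n\,G$ makes $O(n+1)$ calls to $G$, none of them inside another. The arguments of each call are a numeral
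  $i\leq n+O(1)$ and three terms from a fixed finite set. Outside these calls, the evaluation takes at most polynomially many steps in $n$ before it returns or reaches $\Omega$.
  These bounds do not depend on $G$. Moreover, $M\,n\,G_0$ returns $0$ in time polynomial in $n$.
\item If a closed pure term $Q$ extends $M$, then $Q\,n\,G_0$ makes more than $f(n)$ calls to $G_0$, for every $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the systems $\Sigma_n$ of Lemma~\ref{lem:long}. Put $F(n)=F_{\Sigma_n}$ and $F(\bot)=\bot$. The term $M$ evaluates its first argument to a numeral $n$, and then runs
$\Search(\emptyset)$ for $\Sigma_n$.

(1) The term $P$ evaluates $n$, finds an ordered refutation of $\Sigma_n$ by exhaustive search, and then proceeds as $P_{\Sigma_n}$. This can be written as a single pure term.
The terms $t_s$ are unfolded by recursion on $s$, with the $x_e$ and $y_e$ kept unevaluated in two environments of type $\iota\to\iota$. In the tests, sets of facts are coded by
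numbers and conjunctions become loops. By Proposition~\ref{prop:def}, $\sem P=F$. By Proposition~\ref{prop:correct} and Lemma~\ref{lem:contexts}, $F\sim M$. For a closed pure $C$
we have $\sem C\sim C$. So $C\,M\Downarrow u$ iff $\sem C(F)=u$, and by adequacy this holds iff $C\,P\Downarrow u$.

(2) The number $d$ does not depend on $n$. So there are $O(n+1)$ instances and facts in each mode, and Lemma~\ref{lem:count} bounds the number of probes. Each probe is one call.
Its last three arguments do not contain $G$, and are determined by $m$, $Z$, $v$ and $\enc{\bar c}$, for which there are boundedly many possibilities. Number the instances and the facts
consecutively. The sets used by $\Search$ can be kept as functions of type $\iota\to\iota$, built by $O(n+1)$ updates at numerals which have already been evaluated. Membership tests,
and the choice of the next instance, then take polynomial time. Finally, $\sem{G_0}$ is above the library of $(\emptyset,\{1,\ldots,r\},0)$, so $M\,n\,G_0\Downarrow0$, and each of its
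calls takes a bounded number of steps.

(3) Let $\omega$ be a world for $\Sigma_n$ with secret $v$, and let $G$ be a closed pure term denoting $\Phi_\omega$. Then $M\,n\,G\Downarrow v$, so $Q\,n\,G\Downarrow v$, and
$\sem{Q\,n}(\Phi_\omega)=v$. By Theorem~\ref{thm:lower}, $Q\,n\,G_0$ makes at least $\len(\Sigma_n)>f(n)$ calls.
\end{proof}

\section{Other Effects and Cost Models}
Theorem~\ref{thm:main} does not depend much on our choice of effect, or of cost model.

\subsection{Continuations}
The program $M$ uses control only to leave a probe with a numeral. It can therefore be written with local exceptions or with \texttt{callcc}. With the constructs of the
$\lambda\mu$-calculus~\cite{Par92}, one takes $\mu\alpha.[\alpha]t$ for $\kw{catch}\ \alpha.t$, and $\mu\beta.[\alpha]u$, with $\beta$ fresh, for $\kw{throw}\ \alpha\ u$.
The lower bound concerns pure terms only, so it is not affected.

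\subsection{A Single Assignment}
State does not let a program abandon a call. It can, however, leave the call pending, do the rest of its work from inside it, and finish the call later, once it knows which answers
the library will accept. Consider pure $\PCF$ extended with locally allocated references which can hold a finite table, for instance as a function of type $\iota\to\iota$.

\begin{theorem}[Speedup from One Assignment]\label{thm:state}
Let $P$ be as in Theorem~\ref{thm:main}. There is a closed term $N:\iota\to\sigma\to\iota$, without control operators, which allocates one reference and assigns to it at most once per
run, and has the following properties. For every $n$ and every closed pure $G$, we have $N\,n\,G\Downarrow v$ iff $P\,n\,G\Downarrow v$, and $N\,n\,G$ makes $O(n+1)$ calls to $G$.
Moreover, $N\,n\,G_0$ takes time polynomial in $n$.
\end{theorem}
\begin{proof}
The reference is initially empty. The program follows $\Search$, but in place of giving an output it stores the certificate. A probe is replaced by its term $t$, with each variable $z$
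replaced by the following computation:
\begin{quote}
If the reference is empty, carry out the remainder of the search as if $z$ had been reported. Then read the certificate $\omega^*$, and give the value of $z$ under the valuation that
Lemma~\ref{lem:safe} associates with $\omega^*$ and this probe.
\end{quote}
When $t$ yields a numeral, the program examines the reference. If it is empty, no $z$ has been evaluated, and the program carries out the remainder of the search with this result,
diverging if the result is not a bit. If it is full, there is nothing more to do for this probe. At the very end, $N$ outputs the secret of the stored certificate.

Until the assignment, $N$ makes the same probes as $M$, with the same outcomes, except that interrupted calls remain pending. So if $M\,n\,G$ diverges, $N\,n\,G$ diverges too. Otherwise
$N$ stores the certificate $\omega^*$ of the run of $M$. By Proposition~\ref{prop:correct}, $\sem G\sqsupseteq\Phi_{\omega^*}$, so Lemma~\ref{lem:safe} applies to every probe that has been made.
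A pending call has not used any variable $z$ before its interruption, and from now on each $z$ behaves as its value under the valuation. The call thus proceeds as a pure term whose denotation
is defined, and it terminates by adequacy. The pending calls finish in this way, innermost first, and no new call is made.

Valuations are computed from shadows and lifts in time polynomial in $n$. Each call to $G_0$ evaluates at most one $z$. This gives the time bound.
\end{proof}

\subsection{Abstract Machines}
One may ask whether sharing, optimal reduction or a clever compiler could make up for the loss. Since $f$ is arbitrary, no fixed implementation can. An \emph{evaluator} is any Turing
machine which, given a closed pure term of type $\iota$, halts iff the term converges. It may inspect the code of both the program and the library.

\begin{corollary}[Speedup over Every Evaluator]
For every evaluator and every computable $f$, the term $M$ of Theorem~\ref{thm:main} can be chosen so that the following also holds. If a closed pure $Q$ extends $M$, the evaluator takes
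more than $f(n)$ steps on $Q\,n\,G_0$, for all but finitely many $n$.
\end{corollary}
\begin{proof}
Let the size of a term include its type annotations, and let the numeral $n$ have size $n+1$. There are then finitely many terms of each size. Let $g(s)$ be the greatest length of the
evaluation of a closed pure term of size at most $s$ on which the evaluator halts within $s$ steps, or $0$ if there is none. The function $g$ is computable. Apply Theorem~\ref{thm:main} to
$f'(n)=f(n)+g(f(n)+2n)$. For large $n$, the size of $Q\,n\,G_0$ is at most $2n$. If the evaluator halted on it within $f(n)$ steps, its evaluation would have length at most $f'(n)$. But it makes
more than $f'(n)$ calls.
\end{proof}

\section{Conclusions}
At order three, knowing that a program with control is equivalent to a pure one gives no computable bound on the cost of the latter. This answers, for translations that preserve types,
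the question of how much efficiency can be lost by translating control away. It also gives a reason to analyse control directly, as is done in~\cite{DLP13}: an analysis which first replaces a
component by a pure one of the same type can miss a polynomial bound by any computable amount.

Some limits of the result should be kept in mind. The hard argument $G_0$ is total, but the lower bound relies on the pure program being correct on partial arguments too. The programs $M$ and $P$
are equivalent in pure contexts, and we do not claim that contexts with control cannot tell them apart. In view of Theorem~\ref{thm:state}, our functionals separate both control and state from
purity, and do not separate control from state.

We leave open whether order three is necessary. At finitary types of order at most two, Sieber's characterisation~\cite{Sie92} makes pure definability decidable. The size of a shortest pure
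definition is then bounded by a computable function of the type, so a result like Theorem~\ref{thm:main} at order two would need a different source of hardness.

\end{document}
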